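\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}

\newtheorem{tht}{Theorem}[section]
\newtheorem{thl}[tht]{Lemma}
\newtheorem{thp}[tht]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{thex}{Example}}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Uniform Denominators in the Strict Positivstellensatz for Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
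Let $G$ be a connected and simply connected real Lie group, let $x_1,\dots,x_d$ be a basis of its Lie algebra $\g$, and put $a=1-x_1^2-\dots-x_d^2$. If an element $c$ of the enveloping algebra has positive definite leading symbol and is strictly positive in all irreducible unitary representations, then $a^Nca^N$ is a sum of hermitean squares for large $N$. We prove this for matrices and on basic closed semialgebraic subsets of the unitary dual, together with a converse. This removes the Ore set and the parity condition from Schm\"udgen's strict Positivstellensatz. For nilpotent $\g$ the degrees are polynomially bounded if there are no constraints, while with constraints there is in general no recursive bound.
\end{abstract}
{\small AMS subject classification: 14P10, 17B35, 22E45}

\section{Introduction}

A positive definite form becomes a sum of squares when it is multiplied by a high power of $t_1^2+\dots+t_d^2$. This theorem of Reznick \cite{R}, like its version for semialgebraic sets by Putinar and Vasilescu \cite{PV}, specifies the denominator in Artin's theorem in advance. Here we obtain such uniform denominators for the enveloping algebra of every finite dimensional real Lie algebra.

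Throughout, $G$ is a connected and simply connected real Lie group and $x_1,\dots,x_d$ is a basis of its Lie algebra $\g$. We write $\cE$ for the complex enveloping algebra, with involution $x^*=-x$ for $x\in\g$, and $\cE_n$ for the elements of degree at most $n$. Put $x_0=\im\cdot1$ and
$$
a=\sum_{j=0}^d x_j^*x_j=1-x_1^2-\dots-x_d^2 .
$$
Elements of $\cE$ are regarded as scalar matrices in $M_q(\cE)$. If $c=\sum_\gamma c_\gamma x^\gamma\in M_q(\cE_n)$ is expanded in ordered monomials, with $c_\gamma\in M_q(\dC)$, we set
$$
\|c\|_1=\sum_\gamma\|c_\gamma\|,\qquad
\sigma_n(c)(t)=\sum_{|\gamma|=n}c_\gamma(\im t)^\gamma\quad(t\in\dR^d),
$$
where $\|c_\gamma\|$ is the operator norm. Thus $\sigma_2(a)=|t|^2$.

A unitary representation $U$ of $G$ gives a $*$-representation $dU$ of $M_q(\cE)$ on $\cD^\infty(U)^q$, where $\cD^\infty(U)$ is the space of smooth vectors. Choose a representative $U_\alpha$ of each class $\alpha$ in the unitary dual $\hat G$. For a tuple $f=(f_1,\dots,f_r)$ of nonzero hermitean elements of $\cE$ with $f_1=1$, let
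\begin{align*}
\cK_f&=\{\alpha\in\hat G:\ dU_\alpha(f_j)\ge0\text{ for all }j\},\\
\cS_f&=\{t\in\dR^d:\ |t|=1,\ \sigma_{\deg f_j}(f_j)(t)\ge0\text{ for all $f_j$ of even degree}\}.
\end{align*}
We say that $c\ge0$ on $\cK_f$ if $dU_\alpha(c)\ge 0$ for all $\alpha\in\cK_f$. Let $\cT_{f,n}$ be the wedge of finite sums of elements $z^*f_jz$ with $z\in M_q(\cE)$ and $2\deg z+\deg f_j\le2n$, and let $\cT_f=\bigcup_n\cT_{f,n}$.

Schm\"udgen \cite[Theorem 1.1]{S3} proved the following for $q=1$. Suppose that $c\in\cE_{2m}$ is hermitean, $c-\varepsilon\ge0$ on $\cK_f$ for some $\varepsilon>0$, and $\sigma_{2m}(c)(t)>0$ for all $t\ne0$. If $m$ is even, then every multiplicative right Ore set containing $a$ has an element $s$ with $s^*cs\in\cT_f$. For odd $m$ the conclusion concerns $\sum_kx_k^*cx_k$ instead of $c$. Nahas \cite{Na2} weakened the first hypothesis to condition (i) below, by an argument which treats $a$ as central. Related results based on Ore sets are in \cite{S2}, \cite{Na1} and \cite{S5}.

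The powers of $a$ form an Ore set when $a$ is central, but they fail to do so already for the Heisenberg algebra (Example \ref{ex1}). In such cases the denominator $s$ is not known in advance. Moreover, a relation $s^*cs\in\cT_f$ with an arbitrary $s\neq0$ does not imply that $c$ is positive; compare \cite[Section 4.1]{S4}. Our main theorem uses only powers of $a$, holds for both parities of $m$, and is an equivalence.

\begin{tht}\label{T1}
Let $m\ge1$ and let $c\in M_q(\cE_{2m})$ be hermitean. Consider the conditions:\\
(i) $\langle dU_\alpha(c)\varphi,\varphi\rangle>0$ for all $\alpha\in\cK_f$ and all nonzero $\varphi\in\cD^\infty(U_\alpha)^q$.\\
(ii) $\sigma_{2m}(c)(t)$ is positive definite for all $t\in\cS_f$.\\
They are both satisfied if and only if there are $\delta>0$ and $N\in\dN$ such that
$$
a^N(c-\delta a^m)a^N\in\cT_{f,2N+m}.
$$
In this case $a^Nca^N\in\cT_{f,2N+m}$ for all sufficiently large $N$.
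\end{tht}

It is derived from the next theorem, in which the exponent depends neither on $c$ nor on the size of the matrices.

\begin{tht}\label{T2}
Given $f$, $m\ge1$ and $0<\varepsilon<1$, there is an $N\in\dN$ such that
$$
a^N(c+\varepsilon a^m)a^N\in\cT_{f,2N+m}
$$
for all $q$ and all hermitean $c\in M_q(\cE_{2m})$ with $\|c\|_1\le1$, $c\ge0$ on $\cK_f$ and $\sigma_{2m}(c)\ge0$ on $\cS_f$.
\end{tht}

The condition on the symbol is void if $2m>\deg c$. With such an $m$, an arbitrary hermitean element $c$ is therefore nonnegative on $\cK_f$ if and only if for each $\varepsilon>0$ there is an $N$ with $a^N(c+\varepsilon a^m)a^N\in\cT_f$.

Let $N_f(m,\varepsilon)$ be the least exponent in Theorem \ref{T2}. Reznick's theorem comes with a polynomial bound for its exponent. We extend this to nilpotent Lie algebras, and we show that no effective bound exists in the generality of Theorem \ref{T2}.

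\begin{tht}\label{T3}
(a) If $\g$ is nilpotent of step $s$ and $f=(1)$, then
$$N_f(m,\varepsilon)\le C\varepsilon^{-11-s2^{s-1}},$$
where $C$ depends only on $\g$, its basis and $m$.\\
(b) There are a two-step nilpotent $\g$ and a tuple $f$ such that $k\mapsto N_f(1,1/k)$ is not bounded by any recursive function.
\end{tht}

The exponent in (a) has not been optimized. We do not know whether a polynomial bound holds for $f=(1)$ and every $\g$.

The proof in \cite{S3} decomposes a representation of an algebra of fractions into an integrable part and a part at infinity. We keep this dichotomy, but avoid the algebra of fractions, since clearing its denominators is what requires an Ore set. Instead we split a functional on $M_q(\cE_{4N+2m})$ approximately into two parts, by means of polynomials in $a$ alone. Section 2 contains preliminaries and examples. The splitting is constructed in Section 3 and the two parts are estimated in Section 4. Theorems \ref{T1} and \ref{T2} are proved in Section 5, and Theorem \ref{T3} in Section 6.

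The letter $C$ denotes positive constants which depend only on $\g$, the chosen bases and $m$. In particular, they do not depend on $q$.

\section{Positivity in Unitary Representations}

We use the following standard facts about a unitary representation $U$ of $G$ on $\Hh(U)$; see \cite[Chapter 10]{S1} or \cite[Section 4.4]{Wa}. With the seminorms $\|dU(z)\cdot\|$, $z\in\cE$, the space $\cD^\infty(U)$ is a Fr\'echet space on which $G$ acts continuously. The operator $dU(a)$ maps it bijectively onto itself. For $\psi\in C_c^\infty(G)$ the operator $U(\psi)$ maps $\Hh(U)$ into $\cD^\infty(U)$, and $dU(z)U(\psi)=U(z\psi)$, where $z\psi\in C_c^\infty(G)$ does not depend on $U$. If $\psi$ runs through a Dirac sequence, then $U(\psi)\varphi\to\varphi$ in $\cD^\infty(U)$ for each smooth vector $\varphi$. Hence
\begin{equation}\label{test}
dU(c)\ge0\iff U(\psi)^*dU(c)U(\psi)\ge0\ \text{ for all }\psi\in C_c^\infty(G).
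\end{equation}
The operators on the right are matrices over the $C^*$-algebra $C^*_U$ generated by all $U(\psi)$. We call $U$ {\it $f$-positive} if $dU(f_j)\ge0$ for all $j$.

\begin{thl}\label{Lirr}
Let $V$ be $f$-positive. Each irreducible representation of $C^*_V$ is equivalent to one of the form $V(\psi)\mapsto U_\alpha(\psi)$ with $\alpha\in\cK_f$. If $c\ge0$ on $\cK_f$, then $dV(c)\ge0$.
\end{thl}
\pf Since $C^*_V$ is a quotient of the group $C^*$-algebra, an irreducible representation has the stated form with $\alpha\in\hat G$. It preserves positivity, so $\alpha\in\cK_f$ by (\ref{test}). A matrix over $C^*_V$ is positive if its images under all irreducible representations are positive. Together with (\ref{test}) this gives the second assertion.\epf

\begin{thex}\label{ex1} {\it The Heisenberg algebra.}\\
Let $\g$ have the basis $\im\mathsf p,\im\mathsf q,\im\mathsf z$, where $[\mathsf q,\mathsf p]=\im\mathsf z$ and $\mathsf z$ is central. Then $a=1+\mathsf p^2+\mathsf q^2+\mathsf z^2$. For $b=\mathsf q+\im\mathsf p$ we have $ba^n=(a+2\mathsf z)^nb\in(2\mathsf z)^nb+a\cE$. The symbol of $\mathsf z^nb$ is not divisible by $|t|^2$, so $ba^n\notin a\cE$ for all $n$. Thus the powers of $a$ do not satisfy the right Ore condition.
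\end{thex}

\begin{thex}\label{ex2} {\it Weyl algebras.}\\
Take the Heisenberg algebra with several pairs $\mathsf p_j,\mathsf q_j$ and let $f=(1,-(\mathsf z-1)^2)$. Then $\cK_f$ consists of the Schr\"odinger representation, and $\cS_f$ is the unit sphere in the variables belonging to the $\mathsf p_j,\mathsf q_j$. Pass to the Weyl algebra $\cE/(\mathsf z-1)$. If a hermitean element $c$ of this algebra has positive definite leading form and is strictly positive on the Schwartz space, then by Theorem \ref{T1} the element $a^Nca^N$ is a sum of hermitean squares for large $N$, where now $a=2+\sum_j(\mathsf p_j^2+\mathsf q_j^2)$. The denominators in \cite{S2} are products of arbitrary integer shifts of one operator.
\end{thex}

\section{Truncated Positive Functionals}

A linear functional $L$ on $M_q(\cE_{2n})$ is {\it positive of order $n$} if $L(z^*z)\ge0$ for all $z\in M_q(\cE_n)$. It is {\it $f$-positive} if it is nonnegative on $\cT_{f,n}$. A positive functional defines a semi-inner product $\langle u,v\rangle_L=L(v^*u)$ on $M_q(\cE_n)$, and $\|bu\|_L\le\|b\|\,\|u\|_L$ for $b\in M_q(\dC)$. For $R\ge1$ we call $L$ {\it $R$-bounded} if it is positive and
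$$
L(a^k)\le R^{2k}\qquad(0\le k\le n).
$$
These properties pass to restrictions of lower order.

A real polynomial $h(\lambda)$ of degree at most $n$ which is nonnegative on $[1,\infty)$ is a sum of terms $h_1^2$ and $(\lambda-1)h_2^2$ of degree at most $n$. Since $a-1=\sum_{j\ge1}x_j^*x_j$, it follows for positive $L$ that
\begin{equation}\label{half}
L(h(a))\ge0 .
\end{equation}
In particular, $L(a^k)$ increases with $k$.

If $\g$ is nilpotent of step $s$, we also fix a basis $e_1,\dots,e_d$ and levels $\nu_i\in\{1,\dots,s\}$ such that the $\nu$-th term of the lower central series is spanned by the $e_i$ with $\nu_i\ge\nu$. The length of a word $w$ is denoted by $|w|$. The first part of the next lemma is a truncated form of Nelson's analytic domination \cite{N}.

\begin{thl}\label{Ldom}
There is a constant $K\ge1$, depending only on $\g$ and the bases, such that each $R$-bounded functional $L$ of order $n\geq1$ satisfies
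$$
\|wa^j\|_L\le\Lambda^{|w|}R^{2j}\qquad(|w|+2j\le n)
$$
for words $w$ in $x_0,\dots,x_d$, with $\Lambda=K\max(R,n)$. If $\g$ is nilpotent of step $s$ and $n\ge R$, the same holds for words in $e_1,\dots,e_d$ with $\Lambda=Kn(R/n)^{2^{1-s}}$.
\end{thl}
\pf Letters $x_0$ can be ignored. In the first case put $e_i=x_i$ and $\Lambda_i=K\max(R,n)$. In the second put $\Lambda_i=Kn(R/n)^{2^{\nu_i-s}}$. In both cases $KR\le\Lambda_i\le\Lambda$, and if $e_l$ occurs in $[x,e_i]$ for some $x\in\g$, then
\begin{equation}\label{weights}
\Lambda_l\le\Lambda_i\quad\text{and}\quad Kn\Lambda_l\le\Lambda_i^2 .
\end{equation}
Let $\Lambda(w)$ be the product of the weights $\Lambda_i$ of the letters of $w$. We prove $\|wa^j\|_L\le\Lambda(w)R^{2j}$ by induction on the length, for all admissible $j$ at once. The constants $C$ in this proof do not depend on $K$ or $m$. For the empty word the claim is $L(a^{2j})\le R^{4j}$.

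Consider a nonempty word $w_1$ with $|w_1|+2j\le n$. Let $e$ be a letter of $w_1$ of largest weight $\lambda$, and let $w$ be the word left after deleting it. Put $A=\Lambda(w)R^{2j}$ and $\kappa=\lambda/K\ge R$. By (\ref{weights}), replacing a letter $e_i$ of weight at most $\lambda$ by a letter of $[x,e_i]$ multiplies the weight of a word by at most $\kappa/n$, and the new letter again has weight at most $\lambda$. Hence the induction hypothesis gives
\begin{gather*}
\|(w_1-ew)a^j\|_L\le C\kappa A,\qquad \|[x_i,w]a^j\|_L\le C\kappa A,\\
\|[x_i,[x_i,w]]a^j\|_L\le C\kappa^2A .
\end{gather*}
Put $T^2=\sum_{i=0}^d\|x_iwa^j\|_L^2=L(a^jw^*awa^j)$. Then $\|e_iwa^j\|_L\le CT$ for all $i$. If $w$ is empty, then $T\le R^{2j+1}\le\kappa A$. Otherwise write $w=e'w'$ with a letter $e'$. From $aw=wa-\sum_{i\ge1}(2x_i[x_i,w]-[x_i,[x_i,w]])$ we get
\begin{align*}
T^2={}&-\langle w'a^{j+1},e'wa^j\rangle_L+2\sum_{i\ge1}\langle[x_i,w]a^j,x_iwa^j\rangle_L\\
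&+\sum_{i\ge1}\langle[x_i,[x_i,w]]a^j,wa^j\rangle_L .
\end{align*}
Since $|w'|+2(j+1)\le n$, we have $\|w'a^{j+1}\|_L\le\Lambda(w')R^{2j+2}\le\kappa A$. Thus $T^2\le C\kappa AT+C\kappa^2A^2$, so $T\le C\kappa A$. Altogether $\|w_1a^j\|_L\le(C/K)\lambda A$, and it suffices to take $K\ge C$.\epf

Let $L$ be positive of order $n$ and $v\in M_q(\cE_{n-k})$. For any $\tau>L(v^*a^kv)$ the functional $\tau^{-1}L(v^*\cdot v)$ is $1$-bounded of order $k$, by (\ref{half}). We apply Lemma \ref{Ldom} to such functionals and cut each monomial into two words. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{ell}
|L(v^*zu)|\le C_{k,l}\,\|z\|_1\,L(v^*a^kv)^{1/2}L(u^*a^lu)^{1/2}
\end{equation}
for $z\in M_q(\cE_{k+l})$, $v\in M_q(\cE_{n-k})$ and $u\in M_q(\cE_{n-l})$. The constant is independent of $L$, $n$ and $q$.

We now split $a^N$, up to a small error, into a part $u$ of low frequency and a part $v$ of high frequency.

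\begin{thl}\label{Lsplit}
Let $Q\ge1$, $P\ge Q^3$, $D\ge Q^{3/2}$ and $N\ge7QPD$ be integers. Let $L$ be positive of order $2N+m$ with $L(a^{2N+m})=1$. Then there are $u,v\in\dR[a]$ and $\rho\ge P^{1/2}$ with the following properties.\\
(a) $u\in\cE_{2N-2D}$, $L(a^mu^2)\le1$, and $L(a^ku^2)\le(2P)^kL(a^{2N})$ for $0\le k\le D$.\\
(b) $v\in\cE_{2N}\cap a^D\dR[a]$, and $L(a^{m-k}v^2)\le\rho^{-2k}$ for $0\le k\le2D$.\\
(c) For all hermitean $c\in M_q(\cE_{2m})$ with $\|c\|_1\le1$,
$$|L(a^Nca^N)-L(ucu)-L(vcv)|\le CQ^{-1/2}.$$
\end{thl}
\pf Negative powers of $a$ occur below only in expressions which are polynomials in $a$. By (\ref{half}) and the Riesz extension theorem there is a probability measure $\mu$ on $[0,1]$ such that
$$
L\big(a^{2N+m}h(a^{-1})\big)=\int h(y)\,d\mu(y)\qquad(\deg h\le2N+m).
$$
For real polynomials of degree at most $N$ put $\hat h=a^Nh(a^{-1})$ and $B(h_1,h_2)=L(\hat h_2c\hat h_1)$. Let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. By (\ref{ell}),
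\begin{equation}\label{Bbd}
|B(h_1,h_2)|\le C\|h_1\|_\mu\|h_2\|_\mu .
\end{equation}
The commutator $[a,c]$ lies in $M_q(\cE_{2m+1})$ and $\|[a,c]\|_1\le C$. For $h_1,h_2$ of degree less than $N$, another application of (\ref{ell}) gives
\begin{equation}\label{Bcomm}
|B(yh_1,h_2)-B(h_1,yh_2)|=\big|L\big(\widehat{yh_2}\,[a,c]\,\widehat{yh_1}\big)\big|
\le C\|yh_1\|_\mu\|y^{1/2}h_2\|_\mu .
\end{equation}

Put $M=6QPD$ and let $Z$ be a binomial random variable with parameters $M$ and $y$. For an integer $l$ with $Q\le l<2Q$ consider the polynomials
$$
h_0(y)=\Pr\big(Z\ge3D(l+1)\big),\qquad h_\infty(y)=\Pr(Z\le3Dl),
$$
whose degrees are at most $M\le N-D$. The $Q$ events $3Dl<Z<3D(l+1)$ are disjoint. Hence $l$ can be chosen such that
\begin{equation}\label{gap}
\|1-h_0-h_\infty\|_\mu^2\le\int(1-h_0-h_\infty)\,d\mu\le1/Q .
\end{equation}
Set $y_-=(3l+1)D/M$ and $y_+=(3l+2)D/M$. Then
$$
\frac1{2P}\le y_-<y_+\le\frac1P,\qquad \vartheta:=\frac{y_-}{y_+}\le1-\frac1{6Q}.
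$$
By the binomial theorem, the mean of $Z(Z-1)\cdots(Z-D+1)$ is at most $(My)^D$, and the mean of $((Z+1)\cdots(Z+D))^{-1}$ is at most $(My)^{-D}$. Markov's inequality gives the case $j=D$ of
\begin{equation}\label{tails}
h_0(y)\le(y/y_+)^j,\qquad y^jh_\infty(y)\le y_-^j\qquad(0\le y\le1).
\end{equation}
As $0\le h_0,h_\infty\le1$, these inequalities follow for all real $j\in[0,D]$. Note that $y^D$ divides $h_0$.

Let $u=\hat h_0$, $v=\hat h_\infty$ and $\rho=y_-^{-1/2}$. We have
$$
L(a^ku^2)=\int y^{m-k}h_0^2\,d\mu,\quad L(a^{m-k}v^2)=\int y^kh_\infty^2\,d\mu,\quad L(a^{2N})=\int y^m\,d\mu,
$$
so (a) and (b) follow from (\ref{tails}) with $j=k/2$.

By (\ref{Bbd}) and (\ref{gap}), the number $B(1,1)=L(a^Nca^N)$ differs from $B(h_0+h_\infty,h_0+h_\infty)$ by at most $CQ^{-1/2}$. It remains to estimate the mixed term. Put $\beta_j=B(y^{-j}h_0,y^jh_\infty)$ for $j=0,\dots,D$. From (\ref{Bbd}), (\ref{Bcomm}) and (\ref{tails}) we obtain $|\beta_D|\le C\vartheta^D$ and $|\beta_j-\beta_{j+1}|\le Cy_-^{1/2}\vartheta^j$. Therefore
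$$
|B(h_0,h_\infty)|=|\beta_0|\le C\big(Q/D+QP^{-1/2}\big)\le CQ^{-1/2}.
$$
This proves (c).\epf

\section{The Two Parts of a Functional}

\subsection{High frequencies}

At high frequencies only the symbol matters. As in \cite{R}, we average powers of linear forms against it.

\begin{thl}\label{Lhigh}
There is a constant $C$ with the following property. Let $n=2p+m\ge C$ with $p\in\dN$, let $\rho\ge n^3$, and let $L$ be $\rho$-bounded of order $n$. If $c\in M_q(\cE_{2m})$ is hermitean, $\|c\|_1\le1$ and $\sigma_{2m}(c)\ge0$ on $\dR^d$, then
$$L(a^pca^p)\ge-C\rho^{2n}/n.$$
\end{thl}
\pf Put $\xi_j=-\im x_j$. These elements are hermitean, $\xi_0=1$ and $a=\sum_{j=0}^d\xi_j^2$. In this proof $b$ denotes a matrix of norm at most $1$. Cutting a word $w$ in the $\xi_j$ into halves, we get from Lemma \ref{Ldom}
\begin{equation}\label{normal}
|L(b\,a^jwa^j)|\le K^{|w|}\rho^{|w|+4j}\qquad(|w|+4j\le2n).
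\end{equation}

A {\it contracted word} of length $l$ arises from $\xi_{j_1}\cdots\xi_{j_l}$ as follows. Some positions are grouped into disjoint pairs. The two positions of a pair carry the same index, which is summed over $0,\dots,d$. The other indices are fixed, and the letters there are called {\it free}. For instance, $a^jwa^j$ is a contracted word with $|w|$ free letters. A {\it rearrangement} permutes the positions together with the pairs and the fixed indices. For $l\le2n$ let $\Phi_l$ be the supremum of $K^{-k}\rho^{-l}|L(bW)|$ over all $b$, all $k$, and all contracted words $W$ of length $l$ with $k$ free letters.

Interchanging two adjacent letters of $W$ has no effect if they form a pair. Otherwise we write out the sums over the at most two pairs involved and use the commutation relations. The change is then a linear combination of contracted words of length $l-1$ with at most $k+3$ free letters, and the moduli of the coefficients add up to at most $C$. Any rearrangement $W'$ of $W$ is reached by at most $4n^2$ interchanges. Since $\rho\ge n^3$, we conclude that
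\begin{equation}\label{swap}
|L(bW)-L(bW')|\le Cn^{-1}K^k\rho^l\,\Phi_{l-1}.
\end{equation}
Each $W$ has a rearrangement of the form $a^jwa^j$ or $\sum_ia^jw\xi_i^2a^j$, with $|w|=k$. Hence $\Phi_l\le(d+1)K^2+Cn^{-1}\Phi_{l-1}$ by (\ref{normal}). As $\Phi_0\le1$, this gives $\Phi_l\le2(d+1)K^2$ for all $l\le2n$ when $n$ is large enough.

Write the part of degree $2m$ of $c$ as $\sum_{|\gamma|=2m}b_\gamma\xi^\gamma$. Then $\sigma_{2m}(c)=\sum b_\gamma t^\gamma$ and $\sum\|b_\gamma\|\le1$. Let $t_0,\dots,t_d$ be independent standard Gaussian variables and $X=\sum_jt_j\xi_j$. Since $\sigma_{2m}(c)(t_1,\dots,t_d)X^{2n}$ is a hermitean square for every value of $t$,
\begin{equation}\label{gauss}
\sum_{|\gamma|=2m}L\big(b_\gamma\,\mathbb E[t^\gamma X^{2n}]\big)\ge0 .
\end{equation}
By Wick's formula, $\mathbb E[t^\gamma X^{2n}]$ is a sum over the $(2n+2m-1)!!$ pairings of the $2m$ factors of $t^\gamma$ and the $2n$ factors $X$. Each pairing contributes either zero or a contracted word of length $2n$ with at most $2m$ free letters. If no two factors of $t^\gamma$ are paired with each other, this word is a rearrangement of $a^p\xi^\gamma a^p$. The proportion of the remaining pairings is at most $\binom{2m}2/(2n+2m-1)\le C/n$. Dividing (\ref{gauss}) by the number of pairings and using (\ref{swap}) and the bound for $\Phi_l$, we get
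$$
\sum_{|\gamma|=2m}L(b_\gamma a^p\xi^\gamma a^p)=\lambda+\zeta\quad\text{with }\lambda\ge0,\ |\zeta|\le C\rho^{2n}/n .
$$
By (\ref{normal}), the terms of $c$ of lower degree contribute at most $C\rho^{2n-1}$ in modulus.\epf

\begin{thl}\label{Lhighf}
For $0<\eta<1$ there is an integer $n=2p+m$, depending only on $\g$, its basis, $f$, $m$ and $\eta$, such that
$$L(a^pca^p)\ge-\eta\rho^{2n}$$
whenever $\rho\ge n^3$, $L$ is $f$-positive and $\rho$-bounded of order $n$, and $c\in M_q(\cE_{2m})$ is hermitean with $\|c\|_1\le1$ and $\sigma_{2m}(c)\ge0$ on $\cS_f$. For $f=(1)$ one can take $n\le C/\eta$.
\end{thl}
\pf For $f=(1)$ this is Lemma \ref{Lhigh}. In general let $j$ run over the indices for which $f_j$ has even degree $2m_j$, and let $F_j$ be the symbol of $f_j$. On the unit sphere the function $\sum_j\max(-F_j,0)^3$ vanishes exactly on $\cS_f$. The symbols of all $c$ in question have a common bound and a common Lipschitz constant there. So there is a $\lambda>0$, independent of $c$ and $q$, such that
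$$
\sigma_{2m}(c)+\eta/4+\lambda\sum\nolimits_j\max(-F_j,0)^3\ge0
$$
on the sphere. We approximate the even functions $\lambda^{1/2}\max(-F_j,0)$ uniformly on the sphere by nonzero real forms $s_j$ of even degree, so closely that $\sigma_{2m}(c)+\eta/2-\sum_js_j^2F_j\ge0$ there.

Choose $z_j\in\cE$ with leading symbol $s_j$. For a large $k$ put $m'=m+2k$ and
$$\tau=\sum_j\sum_w(z_jw)^*f_jz_jw,$$
where $w$ runs over the words in $x_1,\dots,x_d$ of length $m'-m_j-\deg s_j$. Then $\tau\in\cT_{f,m'}$, and $\sigma_{2m'}(\tau)=\sum_js_j^2F_j$ on the sphere. The element
$$c'=a^k\big(c+\tfrac\eta2a^m\big)a^k-\tau$$
satisfies $\sigma_{2m'}(c')\ge0$, and $\|c'\|_1$ is bounded independently of $c$ and $q$. By Lemma \ref{Lhigh} with $m'$ in place of $m$, we have $L(a^{p-k}c'a^{p-k})\ge-\frac\eta2\rho^{2n}$ if $n=2p+m$ is large enough. Since $L(a^{p-k}\tau a^{p-k})\ge0$ and $L(a^n)\le\rho^{2n}$, the assertion follows.\epf

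\begin{thp}\label{Pred}
For $0<\eta<1$ there are $R\ge m$ and $N_0\in\dN$, independent of $q$, with the following property. Let $D\ge R$ and $N\ge N_0D$ be integers, and let $L$ be $f$-positive of order $2N+m$ with $L(a^{2N+m})=1$. Then there is an $f$-positive $R$-bounded functional $L_0$ of order $D$ such that
$$
L_0(a^m)\le\min\big(1,R^{2m}L(a^{2N})\big)\quad\text{and}\quad L(a^Nca^N)\ge L_0(c)-2\eta
$$
for all hermitean $c\in M_q(\cE_{2m})$ with $\|c\|_1\le1$ and $\sigma_{2m}(c)\ge0$ on $\cS_f$. For $f=(1)$ one can take $R\le C\eta^{-3}$ and $N_0\le C\eta^{-8}$.
\end{thp}
\pf Take $n=2p+m$ from Lemma \ref{Lhighf}. Choose $Q\le C\eta^{-2}$ such that the error in Lemma \ref{Lsplit}(c) is at most $\eta$. Put $P=\max(Q^3,n^6)$, $R=(2P)^{1/2}$ and $N_0=7QP$. Then $D\ge\max(Q^{3/2},n)$, and Lemma \ref{Lsplit} provides $u$, $v$ and $\rho\ge n^3$. Define
$$
L_0(z)=L(uzu),\qquad L_\infty(z)=\rho^{2n}L\big((a^{-p}v)\,z\,(a^{-p}v)\big).
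$$
These functionals are $f$-positive of orders $D$ and $n$, respectively. The bounds for $L_0$ follow from Lemma \ref{Lsplit}(a), because $L(a^{2N})\le1$. By Lemma \ref{Lsplit}(b),
$$L_\infty(a^k)=\rho^{2n}L(a^{m-(n-k)}v^2)\le\rho^{2k}\qquad(0\le k\le n).$$
So Lemma \ref{Lhighf} gives $L(vcv)=\rho^{-2n}L_\infty(a^pca^p)\ge-\eta$. Now apply Lemma \ref{Lsplit}(c).\epf

\subsection{Low frequencies}

In Proposition \ref{Pred} the order $D$ can be made arbitrarily large while $R$ stays fixed. In the limit one obtains a representation of $G$.

We need two known theorems. The first is Nelson's (\cite{N}; see \cite[Corollary 10.5.5]{S1}). Let $\pi$ be a $*$-representation of $\cE$ on a pre-Hilbert space $\cD$, and suppose that for some $A>0$ each $\varphi\in\cD$ satisfies $\|\pi(w)\varphi\|\le C_\varphi A^{|w|}|w|!$ for all words $w$. Then $\pi$ is a restriction of $dV$ for a unitary representation $V$ of $G$ on the completion of $\cD$.

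The second is that $C^*_V$ is nuclear for every unitary representation $V$ of a connected Lie group (\cite[Corollary 6.9]{C} together with \cite{CE}). It serves only to make our bounds independent of $q$.

\begin{thl}\label{Llow}
For $R\ge m$ and $\eta>0$ there is an integer $D\ge R$, independent of $q$, such that $L(c)\ge-\eta$ whenever $L$ is $f$-positive and $R$-bounded of order $D$, and $c\in M_q(\cE_{2m})$ is hermitean with $\|c\|_1\le1$ and $c\ge0$ on $\cK_f$.
\end{thl}
\pf Suppose that for each $D\ge R$ there is a counterexample $(q_D,L_D,c_D)$. Let $\cB$ be the $C^*$-algebra of bounded sequences in $\prod_DM_{q_D}(\dC)$. The $c_D$ define an element $c=\sum c_\gamma x^\gamma$ of $\cB\otimes\cE$. For $z=(z_D)\in\cB\otimes\cE$ the numbers $L_D(z_D)$ are defined for large $D$, and they are bounded by (\ref{ell}). Let $L(z)$ be their limit along a free ultrafilter. Then $L(z^*f_jz)\ge0$ for all $z$ and $j$, and $L(c)\le-\eta$.

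Let $\pi$ be the GNS representation of $L$, with domain $\cD$ and cyclic vector $\Omega$. The operators $\pi(b)$, $b\in\cB$, are bounded. Lemma \ref{Ldom}, applied to the restrictions of order $k$ of the $L_D$, gives $\|\pi(w)\Omega\|\le(K\max(R,k))^k$ for words of length $k$. Consequently
\begin{equation}\label{anal}
\|\pi(zw)\varphi\|\le C_{z,\varphi}(3K)^{|w|}|w|!\qquad(z\in\cE,\ \varphi\in\cD).
\end{equation}
By Nelson's theorem, $\pi|_\cE$ is a restriction of some $dV$. By (\ref{anal}) there is a neighbourhood of $0$ in $\g$ on which the series $V(\exp x)\varphi=\sum_k\pi(x)^k\varphi/k!$ converges in $\cD^\infty(V)$, for every $\varphi\in\cD$. Since $G$ is connected, $V$ commutes with $\pi(\cB)$, and the closure $\overline\cD$ of $\cD$ in $\cD^\infty(V)$ is invariant under $G$. Hence $V(\psi)\cD\subseteq\overline\cD$ for $\psi\in C_c^\infty(G)$. As $dV(f_j)\ge0$ on $\overline\cD$ and $\cD$ is dense in $\Hh(V)$, we see from (\ref{test}) that $V$ is $f$-positive.

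By Lemma \ref{Lirr}, $dV(c_D)\ge0$ for every $D$. Since $\cB$ acts faithfully on $\bigoplus_D\dC^{q_D}$, the element
$$\sum\nolimits_\gamma c_\gamma\otimes V(\psi)^*dV(x^\gamma)V(\psi)$$
is positive in the minimal tensor product of $\cB$ and $C^*_V$. By nuclearity, $b\otimes T\mapsto\pi(b)T$ extends to a representation of this tensor product. Therefore
$$\sum\nolimits_\gamma\langle\pi(c_\gamma)dV(x^\gamma)V(\psi)\Omega,V(\psi)\Omega\rangle\ge0 .$$
Letting $\psi$ run through a Dirac sequence we obtain $L(c)\ge0$, a contradiction.\epf

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\noindent{\bf Proof of Theorem \ref{T2}.}
Put $\eta=\varepsilon/4$. Take $R$ and $N_0$ from Proposition \ref{Pred}, then $D$ from Lemma \ref{Llow}, and let $N=N_0D$. Assume that $a^N(c+\varepsilon a^m)a^N\notin\cT_{f,2N+m}$. Separation in the finite dimensional hermitean part of $M_q(\cE_{4N+2m})$ gives a nonzero $f$-positive functional $L$ of order $2N+m$ with $L(a^N(c+\varepsilon a^m)a^N)\le0$. By (\ref{ell}) with $u=v=1$ we have $L(a^{2N+m})>0$, so we may assume that $L(a^{2N+m})=1$. But then
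$$
L\big(a^N(c+\varepsilon a^m)a^N\big)\ge L_0(c)-2\eta+\varepsilon\ge\varepsilon-3\eta>0,
$$
a contradiction.\epf

To use the pointwise condition (i) we need one more lemma. Elliptic regularity was employed for this purpose by Nahas \cite{Na2}. The proof below does not require $a$ to be central.

\begin{thl}\label{Lunif}
Suppose that $c$ satisfies (i) and that $c+\lambda-\delta a^m\ge0$ on $\cK_f$ for some $\lambda,\delta>0$. Then $c-\varepsilon\ge0$ on $\cK_f$ for some $\varepsilon>0$.
\end{thl}
\pf Otherwise there are $\alpha_n\in\cK_f$ and smooth unit vectors $\varphi_n$ such that $\langle dU_{\alpha_n}(c)\varphi_n,\varphi_n\rangle\to0$. Let $V=\bigoplus_nU_{\alpha_n}$ and consider the closed left ideal
$$\cJ=\{T\in M_q(C^*_V):\ T\varphi_n\to0\}.$$
By hypothesis the numbers $\langle dV(a)\varphi_n,\varphi_n\rangle$ are bounded. Hence $V(g)\varphi_n\to\varphi_n$ uniformly in $n$ as $g$ tends to the identity. So $V(\psi)\notin\cJ$ for a suitable $\psi$, and $\cJ$ is proper. On the other hand, the Cauchy--Schwarz inequality for the nonnegative form of $dV(c)$ gives
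$$
\|(dV(c)V(\psi))^*\varphi_n\|^2\le\langle dV(c)\varphi_n,\varphi_n\rangle\,\|V(\psi)^*dV(c)V(\psi)\| .
$$
Thus $(dV(c)V(\psi))^*\in\cJ$ for all $\psi$. A proper closed left ideal of a $C^*$-algebra is contained in the left kernel of a pure state \cite[2.9.5]{D}. By Lemma \ref{Lirr} we obtain $U=U_\alpha$ with $\alpha\in\cK_f$ and a unit vector $\varphi\in\Hh:=\Hh(U)^q$ which is annihilated by all $(dU(c)U(\psi))^*$. It follows that
\begin{equation}\label{weak}
\varphi\perp dU(c)\cD^\infty(U)^q .
\end{equation}
We show that $\varphi$ is smooth. Then (\ref{weak}) contradicts (i).

Let $\Hh^k$ be the Hilbert space of $C^k$-vectors in $\Hh$, that is, the common domain of all products of at most $k$ generators. The smooth vectors are dense in it, and each $U(g)$ acts on it as a bounded invertible operator. For $g\in G$ let $\beta_g$ be the bounded hermitean form on $\Hh^m$ defined by $dU(\mathrm{Ad}(g)c+\lambda)$. It depends smoothly on $g$. By the hypothesis and (\ref{ell}), the form $\beta$ belonging to the identity is coercive. So is each $\beta_g$, since $\beta_g(U(g)\cdot,U(g)\cdot)=\beta$.

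Define $T_g:\Hh\to\Hh^m$ by $\beta_g(T_g\zeta,\cdot)=\langle\zeta,\cdot\rangle$, and let $T$ be the operator belonging to the identity. Then $T$ is self-adjoint on $\Hh$, the map $g\mapsto T_g$ is smooth in the operator norm, and $U(g)T\zeta=T_gU(g)\zeta$. If $\zeta\in\Hh^k$, the orbit map of $T\zeta$ is therefore $C^k$ with values in $\Hh^m$. Thus $T\Hh^k\subseteq\Hh^{k+m}$. For smooth $\zeta$ the vector $T\zeta$ is smooth and $dU(c)T\zeta=\zeta-\lambda T\zeta$. Now (\ref{weak}) gives $\varphi=\lambda T\varphi$, so $\varphi\in\Hh^{km}$ for all $k$.\epf

\noindent{\bf Proof of Theorem \ref{T1}.}
Suppose that $a^N(c-\delta a^m)a^N\in\cT_{f,2N+m}$. Since $dU_\alpha(a)$ maps the smooth vectors onto themselves, $c-\delta a^m\ge0$ on $\cK_f$. This implies (i). Now apply $\sigma_{4N+2m}$. A term $z^*f_jz$ contributes only if $2\deg z+\deg f_j=4N+2m$. Then $\deg f_j$ is even and the contribution is nonnegative on $\cS_f$. Hence $\sigma_{2m}(c)\ge\delta$ on $\cS_f$, which is (ii).

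Conversely, assume (i) and (ii). Choose $\delta_0>0$ with $\sigma_{2m}(c)\ge2\delta_0$ on $\cS_f$. Put $\kappa=1+\|c-2\delta_0a^m\|_1$ and $c'=\kappa^{-1}(c-2\delta_0a^m)$. Fix $\eta\in(0,1)$ with $2\eta\kappa\le\delta_0$, and fix $R,D,N$ as in Proposition \ref{Pred}. Let $\alpha\in\cK_f$ and let $\varphi$ be a smooth vector with $\langle dU_\alpha(a^m)\varphi,\varphi\rangle=1$. We apply the proposition to the vector functional $L$ of $dU_\alpha(a)^{-N}\varphi$. Here $L(a^{2N})=\|\varphi\|^2$, and $|L_0(c')|\le CL_0(a^m)$ by (\ref{ell}). Therefore
$$
\langle dU_\alpha(c')\varphi,\varphi\rangle\ge-CR^{2m}\|\varphi\|^2-2\eta .
$$
This shows that $c+\lambda-\delta_0a^m\ge0$ on $\cK_f$, where $\lambda=C\kappa R^{2m}$.

By Lemma \ref{Lunif}, also $c-\varepsilon_0\ge0$ on $\cK_f$ for some $\varepsilon_0>0$. A convex combination of the two inequalities gives $c-2\delta a^m\ge0$ on $\cK_f$, where $2\delta=\varepsilon_0\delta_0/(\varepsilon_0+\lambda)$. The symbol of $c-2\delta a^m$ is nonnegative on $\cS_f$. Theorem \ref{T2}, applied to a positive multiple of this element, yields $a^N(c-\delta a^m)a^N\in\cT_{f,2N+m}$ for some $N$.

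The last assertion follows from $a^{2N+m}\in\cT_{f,2N+m}$ and $a\cT_{f,n}a\subseteq\cT_{f,n+2}$.\epf

\section{Proof of Theorem \ref{T3}}

\subsection{Nilpotent Lie algebras}

For $f=(1)$ the only ineffective step above is Lemma \ref{Llow}. We replace it by a truncated version of the classical F{\o}lner argument, which approximates representations of an amenable group by the regular representation.

\begin{thl}\label{Lnil}
Let $\g$ be nilpotent of step $s$. There are constants $C_1$ and $C_2$, depending only on $\g$, the bases and $m$, with the following property. Let $0<\omega<1$ and $D\ge C_1R\,\omega^{-s2^{s-1}}$, and let $L$ be $R$-bounded of order $D$ with $L(a^m)\le1$. Then $L(c)\ge-C_2\omega$ for all hermitean $c\in M_q(\cE_{2m})$ with $\|c\|_1\le1$ and $c\ge0$ on $\hat G$.
\end{thl}
\pf We use the basis $e_i$ with levels $\nu_i$ from Section 3. The letters $w,w'$ denote words in the $e_i$ of length at most $m$. Then $\|w\|_L\le C$ by (\ref{ell}). Write $c=\sum c_{w,w'}w'^*w$ with matrices $c_{w,w'}$ such that $\sum\|c_{w,w'}\|\le C$. If $C_1$ is large, the number $\Lambda=KD(R/D)^{2^{1-s}}$ of Lemma \ref{Ldom} satisfies
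\begin{equation}\label{small}
\omega^{-s}\Lambda\le D/20 .
\end{equation}

Identify $G$ with $\dR^d$ by $\tau\mapsto\exp X$, where $X=\sum\tau_ie_i$. Lebesgue measure is a Haar measure. In the right regular representation an element $x\in\g$ acts as the polynomial vector field
$$\tilde x=\frac{\mathrm{ad}X}{1-e^{-\mathrm{ad}X}}\,x .$$
It is a linear combination of terms $\tau^\gamma\partial_l$ with $\sum_i\gamma_i\nu_i\le\nu_l-1$. Let $\tilde w$ be the differential operator belonging to $w$. The formula for the differential of the exponential map gives $\tilde w\,e^X=e^Xw$, as formal power series in $\tau$ with coefficients in $\cE$.

Fix a nonzero real test function supported in $\sum|\tau_i|\le1$. Substitute $\omega^{\nu_i}\tau_i$ for $\tau_i$ and normalize in $L^2$. The resulting function $\chi$ is supported in $\sum|\tau_i|\le\omega^{-s}$, and the form of the vector fields shows that
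\begin{equation}\label{foelner}
\|\chi\|_2=1,\qquad\|\tilde w\chi\|_2\le C\omega\quad\text{for nonempty }w.
\end{equation}

Put $J=D-m$ and $E(\tau)=\sum_{j\le J}X^j/j!$. We claim that on the support of $\chi$, for matrices $b$ of norm at most $1$,
\begin{equation}\label{taylor}
|\langle bEw,Ew'\rangle_L-\langle bw,w'\rangle_L|\le C\omega,\qquad\|\tilde wE-Ew\|_L\le C\omega .
\end{equation}
Indeed, Lemma \ref{Ldom} and (\ref{small}) bound both $\|X^jw\|_L$ and $\|\partial^\beta X^j\|_L$ there by $D^m(D/20)^j$, for $j\le J$ and $|\beta|\le m$. Moreover $(D/10)^k/k!\le2^{-k}$ for $k\ge3D/5$, and we may assume that $J-m-ms\ge3D/5$.

Expand $\langle bEw,Ew'\rangle_L$ and use $X^*=-X$. The terms of degrees $1,\dots,J$ in $X$ cancel. Those of higher degree contribute at most $D^{2m}\sum_{k>J}(D/10)^k/k!\le D^{2m}2^{-J}$.

Next, $\tilde w$ is a fixed combination of operators $\tau^\gamma\partial^\beta$ with $|\beta|\le m$ and $|\gamma|\le ms$. By the formal identity, $\tilde wE-Ew$ has no components of degree at most $J-m$ in $\tau$. So it is a combination, with bounded coefficients, of boundedly many terms $\tau^\gamma\partial^\beta X^j/j!$ and $X^jw/j!$ with $J-m-ms<j\le J$. Here $|\tau^\gamma|\le D^{ms}$ by (\ref{small}). Thus both errors in (\ref{taylor}) are at most $CD^C2^{-D}\le C/D\le C\omega$.

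Let $H$ be the Hilbert space obtained from $M_q(\cE_D)$ and $\langle\cdot,\cdot\rangle_L$. As an $M_q(\dC)$-module it is an orthogonal sum of copies of $\dC^q$. Consider $F=\chi E\in C_c^\infty(G;H)$. By Lemma \ref{Lirr}, $c$ is nonnegative in the right regular representation. Hence
$$
\sum_{w,w'}\int\langle c_{w,w'}\tilde wF,\tilde w'F\rangle_L\,d\tau\ge0 .
$$
By (\ref{taylor}), $\|Ew\|_L$ and $\|\tilde wE\|_L$ are at most $C$ on the support of $\chi$. The Leibniz rule, (\ref{foelner}) and (\ref{taylor}) show that $\tilde wF$ differs from $\chi Ew$ by at most $C\omega$ in $L^2(G;H)$. Using (\ref{taylor}) once more, we see that the sum above differs from $\sum\langle c_{w,w'}w,w'\rangle_L=L(c)$ by at most $C\omega$.\epf

To prove Theorem \ref{T3}(a), repeat the proof of Theorem \ref{T2} with Lemma \ref{Lnil} in place of Lemma \ref{Llow}, taking $\omega=\eta/(1+C_2)$. The lemma applies because $L_0(a^m)\le1$. We have $R\le C\eta^{-3}$ and $N_0\le C\eta^{-8}$, and we can choose $D\le CR\eta^{-s2^{s-1}}$. Hence $N=N_0D\le C\varepsilon^{-11-s2^{s-1}}$.\epf

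\subsection{Constraints without a recursive bound}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M}, there is a polynomial $h$ with integer coefficients such that the set
$$
A=\{n_0\in\dN_0:\ h(n_0,n_1,\dots,n_k)=0\text{ for some }n_1,\dots,n_k\in\dN_0\}
$$
is not recursive. We encode $h$ by number operators, as in \cite{Ki}. Let $\g$ have the basis $\im\mathsf p_j,\im\mathsf q_j$ $(0\le j\le k)$, $\im\mathsf z$, $\im\mathsf y$, where the only nonzero commutators are $[\mathsf q_j,\mathsf p_j]=\im\mathsf z$. Put $\mathsf n_j=(\mathsf p_j^2+\mathsf q_j^2-1)/2$ and
$$
f=\Big(1,\ -(\mathsf z-1)^2,\ h(\mathsf n_0,\dots,\mathsf n_k)^2+(\mathsf y-\mathsf n_0)^2-\tfrac14\Big).
$$
The irreducible representations with $\mathsf z=1$ are the Schr\"odinger representations in which $\mathsf y$ acts as a real number $y$. In the Hermite basis the $\mathsf n_j$ are diagonal, with joint spectrum $\dN_0^{k+1}$. So $\cK_f$ consists of those representations for which $\mathrm{dist}(y,A)\ge\frac12$.

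For $l\in\dN_0$ let $c_l=(\mathsf y-l)^2-\frac14$ and $\varepsilon_l=1/(5(l^2+k+3))$, and consider the statement
\begin{equation}\label{decide}
a^N(c_l+\varepsilon_la)a^N\in\cT_{f,2N+1}.
\end{equation}
If $l\in A$, then $c_l\ge0$ on $\cK_f$. Also $\sigma_2(c_l)\ge0$ and $\|c_l\|_1\le2(l+1)^2$. Hence (\ref{decide}) holds for all $N\ge N_f\big(1,\varepsilon_l/(2(l+1)^2)\big)$.

If $l\notin A$, the representation with $y=l$ belongs to $\cK_f$. Its vacuum is an eigenvector of $a$ with eigenvalue $l^2+k+3$, and of $c_l+\varepsilon_la$ with eigenvalue $-\frac1{20}$. Hence (\ref{decide}) fails for every $N$.

For given $l$ and $N$, statement (\ref{decide}) asserts the existence of three positive semidefinite Gram matrices satisfying explicit linear equations with coefficients in $\mathbb Q(\im)$. This is decidable by Tarski's theorem \cite{T}. A recursive bound for $j\mapsto N_f(1,1/j)$ would therefore make $A$ recursive. This proves Theorem \ref{T3}(b).\epf

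\begin{thebibliography}{9999}

\bibitem[CE]{CE} Choi, M.-D. and E. G. Effros, {\it Nuclear $C^*$-algebras and injectivity: the general case}, Indiana Univ. Math. J. {\bf 26} (1977), 443--446.

\bibitem[C]{C} Connes, A., {\it Classification of injective factors}, Ann. Math. {\bf 104} (1976), 73--115.

\bibitem[D]{D} Dixmier, J., {\it $C^*$-Algebras}, North-Holland, Amsterdam, 1977.

\bibitem[Ki]{Ki} Kieu, T. D., {\it Quantum algorithm for Hilbert's tenth problem}, Internat. J. Theoret. Phys. {\bf 42} (2003), 1461--1478.

\bibitem[M]{M} Matiyasevich, Yu. V., {\it Hilbert's Tenth Problem}, MIT Press, Cambridge, 1993.

\bibitem[Na1]{Na1} Nahas, J., {\it On the Positivstellensatz in Weyl's algebra}, Proc. Amer. Math. Soc. {\bf 138} (2010), 987--995.

\bibitem[Na2]{Na2} Nahas, J., {\it On the Positivstellensatz for enveloping algebras}, arXiv:1101.4526.

\bibitem[N]{N} Nelson, E., {\it Analytic vectors}, Ann. Math. {\bf 70} (1959), 572--615.

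\bibitem[PV]{PV} Putinar, M. and F.-H. Vasilescu, {\it Solving moment problems by dimensional extension}, Ann. Math. {\bf 149} (1999), 1087--1107.

\bibitem[R]{R} Reznick, B., {\it Uniform denominators in Hilbert's seventeenth problem}, Math. Z. {\bf 220} (1995), 75--97.

\bibitem[S1]{S1} Schm\"udgen, K., {\it Unbounded Operator Algebras and Representation Theory}, Birkh\"auser, Basel, 1990.

\bibitem[S2]{S2} Schm\"udgen, K., {\it A strict Positivstellensatz for the Weyl algebra}, Math. Ann. {\bf 331} (2005), 779--794.

\bibitem[S3]{S3} Schm\"udgen, K., {\it A strict Positivstellensatz for enveloping algebras}, Math. Z. {\bf 254} (2006), 641--653; arXiv:math/0403149.

\bibitem[S4]{S4} Schm\"udgen, K., {\it Noncommutative real algebraic geometry -- some basic concepts and first ideas}, arXiv:0709.3170.

\bibitem[S5]{S5} Schm\"udgen, K., {\it Algebras of fractions and strict Positivstellens\"atze for $*$-algebras}, arXiv:0903.2708.

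\bibitem[T]{T} Tarski, A., {\it A Decision Method for Elementary Algebra and Geometry}, Univ. of California Press, Berkeley, 1951.

\bibitem[Wa]{Wa} Warner, G., {\it Harmonic Analysis on Semi-Simple Lie Groups I}, Springer-Verlag, Berlin, 1972.

\end{thebibliography}
\end{document}
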